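\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\st}{\mathrm{st}}
\newcommand{\fa}{\forall^{\mathrm{st}}}
\newcommand{\ex}{\exists^{\mathrm{st}}}
\newcommand{\HA}{\textsf{E-HA}^{\omega*}}
\newcommand{\PA}{\textsf{E-PA}^{\omega*}}
\newcommand{\HH}{\mathsf{H}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\Tstar}{\mathcal{T}^*}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\D}{{D_{\mathrm{st}}}}
\newcommand{\Sh}{{S_{\mathrm{st}}}}
\newcommand{\EQ}{\mathsf{EQ}}
\newcommand{\Tst}{\mathcal{T}^*_{\mathrm{st}}}
\newcommand{\IA}{\mathsf{IA}^{\mathrm{st}}}
\newcommand{\I}{\mathsf{I}}
\newcommand{\NCR}{\mathsf{NCR}}
\newcommand{\HAC}{\mathsf{HAC}}
\newcommand{\HIP}{\mathsf{HIP}_{\fa}}
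\newcommand{\HGMP}{\mathsf{HGMP}}

\begin{document}

\title{A short soundness proof for the\\ nonstandard functional interpretation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the soundness theorem for the nonstandard Dialectica interpretation of van den Berg, Briseid and Safarik. We read the interpretation as a forcing relation in which the external quantifiers range over closed terms with fresh constants. The counterexample functionals then come from the deduction theorem and need not be constructed rule by rule, while the choice, realization and independence of premise principles all follow from one witness property. The proof is effective and yields the conservation and term extraction results for both the constructive and the classical system.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the proof of a known theorem: the soundness of the functional interpretation for nonstandard arithmetic due to van den Berg, Briseid and Safarik \cite{BBS}. We keep their systems, their interpretation and their statement, and we simplify the argument.

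The subject goes back to Nelson, who axiomatized nonstandard analysis by means of a standardness predicate and gave an algorithm for removing this predicate from proofs \cite{Nelson}. Constructive nonstandard arithmetic was studied with sheaves and forcing by Moerdijk and Palmgren \cite{Moerdijk,MP} and by Avigad and Helzner \cite{AH}. The interpretation of \cite{BBS}, which treats implication in the manner of Diller and Nahm \cite{DN}, assigns to each formula a normal form $\ex x\,\fa y\,\varphi(x,y)$ with $\varphi$ internal. The soundness theorem says that a proof of the formula in a strong nonstandard system $\HH$ yields closed terms $t$ and a proof of $\forall y\,\varphi(t,y)$ in ordinary arithmetic in finite types.

The original proof writes out the normal form of each axiom and rule and supplies terms for it. Much of this work concerns the counterexample functionals, which record the values of $y$ at which a hypothesis is needed. Later authors have clarified the structure of the interpretation. Oliva and Xu \cite{OX} simplify the types of the witnesses. Dinis and Oliva \cite{DO} obtain herbrandized interpretations as instances of a parametrised interpretation of affine logic, and Xu \cite{Xu} separates the affine part of such soundness proofs from contraction (see also \cite{FO}). In \cite{DO,Xu} the counterexample terms are still carried through the derivation.

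Our idea is to leave them out of the induction. Add fresh constants to the language and call its closed terms \emph{standard}. Treat a hypothesis $\fa y\,\gamma$ as the set of all formulas $\forall y\in r\,\gamma$ with $r$ standard. Say that a set of such hypotheses \emph{forces} $\ex x\,\fa y\,\varphi(x,y)$ if, for some standard $t$, it proves $\varphi(t,s)$ for all standard $s$. Using a hypothesis twice, or chaining two implications, is now ordinary deduction. When a hypothesis is discharged, we collect the finitely many instances that were used, and this gives the counterexample functional. Moreover, a standard term may contain constants but no variables, and its choice is a fact about the metatheory. It can therefore be carried across a quantifier or a premise, which is all that $\NCR$, $\HAC$ and $\HIP$ ask for.

The ingredients have precedents. The closest is the work of Hadzihasanovic and van den Berg \cite{HB}, who show that the characteristic principles of the interpretation hold in Moerdijk's topos of sheaves on filters, one of them under an assumption on the metatheory. Our conditions are syntactic counterparts of those filters. Forcing with finite sets of formulas so as to obtain Markov's principle is an idea of Coquand and Hofmann \cite{CH} (see also \cite{AvForcing}), and Avigad \cite{AvSat} has used Herbrand's theorem to replace functional interpretations by semantic arguments. Opening assumptions with fresh names is familiar from natural deduction treatments of Dialectica \cite[Section 7.4]{SW}. Our use of the witness property parallels the role of existential-free predicates in the work of Trotta, Spadetto and de Paiva \cite{TSP}. What we contribute is their combination into a direct proof of the full theorem.

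Section 2 recalls the systems and the interpretation. Section 3 defines forcing and shows that it respects intuitionistic logic, and Section 4 proves the soundness theorem. Section 5 derives the classical version, and Section 6 concludes. No result of \cite{BBS} is assumed.

\section{Formalities}

All definitions in this section come from \cite{BBS}.

\subsection{The system $\HA$}

$\HA$ is extensional Heyting arithmetic in the types generated from $0$ by $\sigma\to\tau$ and $\sigma^*$, the type of finite, possibly empty, sequences. Its term language $\Tstar$ has $\lambda$-abstraction, simultaneous primitive recursion and a closed term $\OO$ of each type. We write $|s|$, $(s)_i$, $\langle a\rangle$ and $s*t$ for length, projection, singleton and concatenation. Further, $a\in s$ means $\exists i<|s|\,(a=(s)_i)$, and $s\preceq t$ means $\forall a\in s\,(a\in t)$. Quantifiers bind more tightly than connectives, and $\neg\Phi$ is $\Phi\to\bot$.

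We do not underline tuples: a letter may stand for a tuple of variables or terms, possibly empty. Operations on tuples act componentwise, $y\in s$ and $s\preceq t$ are the conjunctions of their components, and a quantifier over the empty tuple is omitted.

For a term $r(y)$ of sequence type, define by primitive recursion
\[ \textstyle\bigcup_{y\in s}r(y):=r((s)_0)*\dots*r((s)_{|s|-1}), \]
iterating the construction if $y$ is a tuple. By induction on the number of pieces, the elements of this sequence are exactly the elements of the $r(y)$ with $y\in s$. In particular,
\begin{equation}\label{union}
y\in s\to r(y)\preceq\textstyle\bigcup_{y\in s}r(y).
\end{equation}
Sequence application and abstraction are $f[a]:=\bigcup_{g\in f}ga$ and $\Lambda x.r:=\langle\lambda x.r\rangle$, iterated when there are several arguments. They satisfy
\begin{equation}\label{app}
(\Lambda x.r(x))[a]=r(a)\qquad\text{and}\qquad f\preceq f'\to f[a]\preceq f'[a].
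\end{equation}
Finally, $\HA$ proves
\begin{equation}\label{distr}
\forall y\in r\,\forall v\in s\,\big(\varphi(y)\lor\psi(v)\big)\to\forall y\in r\,\varphi(y)\lor\forall v\in s\,\psi(v).
\end{equation}
To see this, prove $\forall i<n\,(\theta(i)\lor\chi)\to\forall i<n\,\theta(i)\lor\chi$ by induction on $n$, and apply it once for each component of $v$ and of $y$.

\subsection{The system $\HH$}

Extend the language by predicates $\st$ and quantifiers $\fa,\ex$ at all types. Formulas without these symbols are \emph{internal}. Lower case Greek letters denote internal formulas and capitals denote arbitrary ones.

\begin{dfn}
The system $\HH$ consists of intuitionistic predicate logic, the axioms of $\HA$ (with induction for internal formulas only), the basic axioms
\begin{align*}
\EQ:\quad&\fa z\,\Phi\leftrightarrow\forall z\,(\st(z)\to\Phi),\qquad \ex z\,\Phi\leftrightarrow\exists z\,(\st(z)\land\Phi),\\
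\Tst:\quad&\st(x)\land x=y\to\st(y),\qquad \st(f)\land\st(x)\to\st(fx),\\
&\st(t)\ \text{ for closed terms $t$ of }\Tstar,\\
\IA:\quad&\Phi(0)\land\fa n\,\big(\Phi(n)\to\Phi(n+1)\big)\to\fa n\,\Phi(n),
\end{align*}
and the characteristic principles
\begin{align*}
\I:\quad&\fa w\,\exists z\,\forall y\in w\,\varphi(y,z)\to\exists z\,\fa y\,\varphi(y,z),\\
\HGMP:\quad&\big(\fa y\,\varphi(y)\to\psi\big)\to\ex w\,\big(\forall y\in w\,\varphi(y)\to\psi\big),\\
\NCR:\quad&\forall z\,\ex y\,\Phi(z,y)\to\ex w\,\forall z\,\exists y\in w\,\Phi(z,y),\\
\HIP:\quad&\big(\fa z\,\varphi(z)\to\ex y\,\Psi(y)\big)\to\ex w\,\big(\fa z\,\varphi(z)\to\exists y\in w\,\Psi(y)\big),\\
\HAC:\quad&\fa z\,\ex y\,\Phi(z,y)\to\ex F\,\fa z\,\exists y\in Fz\,\Phi(z,y).
\end{align*}
All types and arbitrary parameters are allowed.
\end{dfn}

\subsection{The interpretation}

\begin{dfn}[The $\D$-interpretation]
An internal atomic formula is interpreted by itself, and $\st(z)^\D:\equiv\ex x\,(z\in x)$. If $\Phi^\D\equiv\ex x\,\fa y\,\varphi(x,y)$ and $\Psi^\D\equiv\ex u\,\fa v\,\psi(u,v)$, then
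\begin{align*}
(\Phi\land\Psi)^\D&:\equiv\ex x,u\,\fa y,v\,\big(\varphi(x,y)\land\psi(u,v)\big),\\
(\Phi\lor\Psi)^\D&:\equiv\ex x,u\,\fa y,v\,\big(\varphi(x,y)\lor\psi(u,v)\big),\\
(\Phi\to\Psi)^\D&:\equiv\ex U,Y\,\fa x,v\,\big(\forall y\in Y[x,v]\,\varphi(x,y)\to\psi(U[x],v)\big),\\
(\forall z\,\Phi(z))^\D&:\equiv\ex x\,\fa y\,\forall z\,\varphi(x,y,z),\\
(\exists z\,\Phi(z))^\D&:\equiv\ex x\,\fa Y\,\exists z\,\forall y\in Y\,\varphi(x,y,z),\\
(\fa z\,\Phi(z))^\D&:\equiv\ex X\,\fa z,y\,\varphi(X[z],y,z),\\
(\ex z\,\Phi(z))^\D&:\equiv\ex x,w\,\fa Y\,\exists z\in w\,\forall y\in Y\,\varphi(x,y,z).
\end{align*}
\end{dfn}

We call $\varphi$ the \emph{matrix} of $\Phi$, and write $\psi,\xi,\theta$ for the matrices of $\Psi,\Xi,\Theta$. By inspection, the variables $x$ have sequence types, the interpretation commutes with substitution, and internal formulas and formulas $\fa y\,\varphi$ are interpreted by themselves.

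\begin{lemma}\label{up}
For every matrix $\varphi$, $\HA$ proves $\varphi(x,y)\land x\preceq x'\to\varphi(x',y)$.
\end{lemma}
\begin{proof}
Induction on the formula. For $\st(z)$ this is the definition of $\preceq$. For $\to$ and $\fa$ use (\ref{app}) and the induction hypothesis, noting for $\to$ that a larger $Y$ makes the antecedent stronger. For $\ex$, a larger $w$ makes $\exists z\in w$ weaker. The other cases are immediate.
\end{proof}

\section{Forcing with standard terms}

Fix a set $\Delta$ of internal sentences. Add to the language infinitely many constants of each type, called \emph{indeterminates}, and let $T$ be $\HA+\Delta$ in the enlarged language. Since $T$ assumes nothing about an indeterminate, we may replace it throughout a derivation by a new variable or by a closed term.

A \emph{standard term} is a closed term of the enlarged language. The letters $c,d,e$ denote tuples of distinct indeterminates. They are \emph{fresh} if they occur in none of the formulas and terms chosen so far. If $t$ is standard, then $\lambda c.t$ and $\Lambda c.t$, formed by first replacing $c$ by variables, are standard terms in which $c$ does not occur.

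\subsection{Conditions}

\begin{dfn}
A \emph{condition} $p$ is a finite set of formulas $\fa y\,\gamma(y)$, with $\gamma$ internal and $y$ possibly empty. These formulas may contain free variables and indeterminates. The \emph{instances} of $\fa y\,\gamma(y)$ are the formulas $\forall y\in r\,\gamma(y)$ with $r$ standard. We write $p\vdash\varphi$ if $T$ proves that some finite conjunction of instances of members of $p$ implies $\varphi$.
\end{dfn}

This relation is closed under consequence in $T$ and persists when $p$ grows. As standard terms are closed, it also allows generalization over any variable that is not free in $p$. We use a comma for adding a formula to a condition.

The next lemma is the only place where instances have to be combined.

\begin{lemma}\label{key}
\begin{enumerate}
\item[(a)] $p,\fa y\,\gamma\vdash\psi$ if and only if $p\vdash\forall y\in r\,\gamma\to\psi$ for some standard $r$.
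\item[(b)] If $c$ does not occur in $p$ or $\varphi(y)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $p\vdash\forall y\in s\,\varphi(y)$ for all standard $s$;
\item[(ii)] $p\vdash\varphi(s)$ for all standard $s$;
\item[(iii)] $p\vdash\varphi(c)$.
\end{enumerate}
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The instances with bounds $r_1,\dots,r_k$ all follow from the instance with bound $r_1*\dots*r_k$. The converse is trivial.

(b) For (i)$\Rightarrow$(ii) take singletons, and (ii)$\Rightarrow$(iii) is trivial. Assume (iii). Replacing $c$ by new variables $y$, we obtain
\[ T\vdash\textstyle\bigwedge_i\forall v_i\in r_i(y)\,\gamma_i\to\varphi(y), \]
where each $\fa v_i\,\gamma_i$ belongs to $p$ and the terms $r_i(y)$ have no variables besides $y$. Given a standard $s$, the terms $\bigcup_{y\in s}r_i(y)$ are standard. By (\ref{union}), the instances with these bounds imply $\forall y\in s\,\varphi(y)$.
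\end{proof}

\subsection{The forcing relation}

\begin{dfn}
Let $\Phi^\D\equiv\ex x\,\fa y\,\varphi(x,y)$. A tuple $t$ of standard terms is a \emph{witness} for $\Phi$ over $p$ if
\[ p\vdash\varphi(t,s)\quad\text{for all standard }s. \]
We write $p\Vdash\Phi$ if such a witness exists. We also put $\Phi_c:\equiv\fa y\,\varphi(c,y)$.
\end{dfn}

Witnesses remain witnesses when $p$ grows. For internal formulas $\Vdash$ coincides with $\vdash$, and $p\Vdash\st(a)$ means that $p\vdash a\in t$ for some standard $t$. By Lemma \ref{key}(b) it is enough to test a witness on fresh indeterminates. In particular, for standard $t$,
\begin{equation}\label{empty}
t\text{ is a witness for $\Phi$ over }\emptyset\quad\Longleftrightarrow\quad T\vdash\forall y\,\varphi(t,y).
\end{equation}

Forcing obeys the rules of natural deduction, if assuming $\Phi$ is taken to mean adding $\Phi_c$ to the condition.

\begin{lemma}\label{rules}
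Let $c,d$ be disjoint and not occur in $p,\Phi,\Psi,\Xi$. Let $z$ not be free in $p$ or $\Xi$, and let $a$ be any term.
\begin{enumerate}
\item $p,\Phi_c\Vdash\Phi$. If $p\Vdash\bot$, then $p\Vdash\Phi$.
\item $p\Vdash\Phi\land\Psi$ if and only if $p\Vdash\Phi$ and $p\Vdash\Psi$.
\item If $p\Vdash\Phi(z)$, then $p\Vdash\forall z\,\Phi(z)$. If $p\Vdash\forall z\,\Phi(z)$, then $p\Vdash\Phi(a)$.
\item If $p,\Phi_c\Vdash\Psi$, then $p\Vdash\Phi\to\Psi$. If $p\Vdash\Phi\to\Psi$ and $p\Vdash\Phi$, then $p\Vdash\Psi$.
\item If $p$ forces $\Phi$ or $\Psi$, then $p\Vdash\Phi\lor\Psi$. If $p,\Phi_c\Vdash\Xi$ and $p,\Psi_d\Vdash\Xi$, then $p\Vdash\Phi\lor\Psi\to\Xi$.
\item If $p\Vdash\Phi(a)$, then $p\Vdash\exists z\,\Phi(z)$. If $p,\Phi(z)_c\Vdash\Xi$, then $p\Vdash\exists z\,\Phi(z)\to\Xi$.
\item $p\Vdash\fa z\,\Phi(z)$ if and only if $p\Vdash\Phi(c)$.
\end{enumerate}
\end{lemma}
\begin{proof}
In item 1 the witnesses are $c$ and $\OO$. In items 2 and 3 the witnesses are unchanged, and the claim is the corresponding rule for $\vdash$.

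4. Let $t$ be a witness for $\Psi$ over $p,\Phi_c$ and let $e$ be fresh. By Lemma \ref{key}(a) there is a standard $r$ with
\[ p\vdash\forall y\in r\,\varphi(c,y)\to\psi(t,e). \]
By (\ref{app}) and Lemma \ref{key}(b), the terms $\Lambda c.t$ and $\Lambda c,e.r$ form a witness for $\Phi\to\Psi$. For the second claim, let $U,Y$ and $t$ be witnesses for $\Phi\to\Psi$ and $\Phi$. For standard $s$, Lemma \ref{key}(b) gives $p\vdash\forall y\in Y[t,s]\,\varphi(t,y)$, hence $p\vdash\psi(U[t],s)$. So $U[t]$ is a witness for $\Psi$.

5. For the first claim, pad the given witness with $\OO$. For the second, let $t$ be the concatenation of the two witnesses for $\Xi$. By Lemma \ref{up} it is a witness over both conditions. Given a standard $s$, Lemma \ref{key}(a) provides standard $r,r'$ with
\[ p\vdash\forall y\in r\,\varphi(c,y)\lor\forall v\in r'\,\psi(d,v)\to\xi(t,s). \]
By (\ref{distr}) the antecedent follows from an instance of $(\Phi\lor\Psi)_{c,d}$. Thus $p,(\Phi\lor\Psi)_{c,d}\Vdash\Xi$, and item 4 applies.

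6. By Lemma \ref{key}(b), a witness for $\Phi(a)$ is a witness for $\exists z\,\Phi(z)$. Next let $t$ be a witness for $\Xi$ over $p,\Phi(z)_c$. Given a standard $s$, Lemma \ref{key}(a) provides a standard $r$ with $p\vdash\forall y\in r\,\varphi(c,y,z)\to\xi(t,s)$. Generalizing over $z$,
\[ p\vdash\exists z\,\forall y\in r\,\varphi(c,y,z)\to\xi(t,s). \]
The antecedent follows from an instance of $(\exists z\,\Phi(z))_c$, so item 4 applies again.

7. If $X$ is a witness for $\fa z\,\Phi(z)$, then $X[c]$ is one for $\Phi(c)$. If $t$ is a witness for $\Phi(c)$, then $\Lambda c.t$ is one for $\fa z\,\Phi(z)$, by (\ref{app}) and Lemma \ref{key}(b).
\end{proof}

\begin{cor}\label{logic}
\begin{enumerate}
\item[(a)] The set of formulas forced by $p$ is closed under intuitionistic logic.
\item[(b)] If every condition that forces $\Phi$ also forces $\Psi$, then $\emptyset\Vdash\Phi\to\Psi$.
\end{enumerate}
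\end{cor}
\begin{proof}
(a) Take a natural deduction derivation of $\Psi$ from $\Phi^1,\dots,\Phi^n$, and give each assumption in it fresh indeterminates of its own. By induction on the derivation, items 1--6 show that $\Phi^1_{c_1},\dots,\Phi^n_{c_n}\Vdash\Psi$. The eigenvariable conditions carry over, since $\Phi_c$ has no free variables other than those of $\Phi$. By item 4, $\emptyset$ forces $\Phi^1\to\dots\to\Phi^n\to\Psi$, and so any $p$ that forces all the $\Phi^i$ forces $\Psi$.

(b) Apply the hypothesis to the condition $\{\Phi_c\}$ and use items 1 and 4.
\end{proof}

\section{Soundness of the interpretation}

We now show that $\emptyset$ forces the axioms of $\HH$. By Corollary \ref{logic}(b), an implication may be verified as a rule: we assume that $p$ forces its premise and show that $p$ forces its conclusion. Bound variables are always chosen not to be free in $p$.

\subsection{The basic axioms}

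\begin{lemma}[Witness property]\label{witness}
The following are equivalent:
\begin{enumerate}
\item[(i)] $p\Vdash\ex z\,\Phi(z)$;
\item[(ii)] $p\Vdash\exists z\,(\st(z)\land\Phi(z))$;
\item[(iii)] $p\Vdash\exists z\in w\,\Phi(z)$ for some standard term $w$.
\end{enumerate}
\end{lemma}
\begin{proof}
Statement (i) says that there are standard $t,w$ such that, for all standard $s$,
\[ p\vdash\exists z\in w\,\forall y\in s\,\varphi(t,y,z). \]
Both (ii) and (iii) say the same with $\exists z\,\forall y\in s\,(z\in w\land\varphi(t,y,z))$ as the displayed formula. The first formula implies the second. The second, taken at the nonempty sequences $s*\langle\OO\rangle$, implies the first at $s$.
\end{proof}

For a standard term $t$, the formula $\st(t)$ has the witness $\langle t\rangle$. Hence (ii)$\Rightarrow$(i) gives:
\begin{equation}\label{intro}
\text{if $p\Vdash\Phi(t)$ for a standard term $t$, then $p\Vdash\ex z\,\Phi(z)$.}
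\end{equation}

\begin{prop}\label{basic}
The empty condition forces $\Tst$, $\EQ$ and $\IA$.
\end{prop}
\begin{proof}
$\Tst$: We have just treated $\st(t)$. If $p\vdash x\in t$ and $p\vdash x=y$, then $p\vdash y\in t$. If $p\vdash f\in t$ and $p\vdash x\in t'$, then $p\vdash fx\in\bigcup_{g\in t}\bigcup_{v\in t'}\langle gv\rangle$.

$\EQ$: The axiom for $\ex$ is part of Lemma \ref{witness}. If $p\Vdash\forall z\,(\st(z)\to\Phi(z))$, then $p\Vdash\Phi(c)$ for fresh $c$, so $p\Vdash\fa z\,\Phi(z)$. Conversely, let $X$ be a witness for $\fa z\,\Phi(z)$ and let $d$ be a fresh indeterminate of the appropriate sequence type. Lemma \ref{key}(b) gives $p\vdash\forall z\in d\,\varphi(X[z],s,z)$ for all standard $s$. By (\ref{union}) and Lemma \ref{up}, $\bigcup_{z\in d}X[z]$ is a witness for $\Phi(z)$ over $p,z\in d$. As $\st(z)_d$ is the formula $z\in d$, items 4 and 3 of Lemma \ref{rules} give $p\Vdash\forall z\,(\st(z)\to\Phi(z))$.

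$\IA$: Put
\[ \Theta(m):\equiv\ \Phi(0)\land\fa n\,\big(\Phi(n)\to\Phi(n+1)\big)\to\Phi(m), \]
and let $c,d$ be fresh. By logic, $\EQ$ and $\st(c)$, we have $\emptyset\Vdash\Theta(0)$ and $\Theta(c)_d\Vdash\Theta(c+1)$. Let $t$ and $u(c,d)$ be witnesses. Every instance of $\Theta(c)_d$ follows from $\forall y\,\theta(d,y,c)$. So, after replacing indeterminates by variables, $T$ proves
\[ \forall y\,\theta(t,y,0)\qquad\text{and}\qquad\forall y\,\theta(x,y,m)\to\forall y\,\theta(u(m,x),y,m+1). \]
Define standard terms $R$ by $R0=t$ and $R(m+1)=u(m,Rm)$. By internal induction, $T\vdash\forall m\,\forall y\,\theta(Rm,y,m)$. Thus $Rc$ is a witness for $\Theta(c)$, and $\emptyset\Vdash\fa m\,\Theta(m)$. This yields $\IA$ by logic and $\EQ$.
\end{proof}

\subsection{The characteristic principles}

\begin{prop}\label{principles}
The empty condition forces $\I$, $\HGMP$, $\NCR$, $\HIP$ and $\HAC$.
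\end{prop}
\begin{proof}
The premise and the conclusion of $\I$ have the same interpretation. For each of the other principles, assume that $p$ forces the premise. We find a standard term for the leading quantifier of the conclusion, which suffices by (\ref{intro}).

$\HGMP$: A witness for the premise is by definition a standard $w$ such that $p\vdash\forall y\in w\,\varphi(y)\to\psi$.

$\NCR$: We have $p\Vdash\ex y\,\Phi(z,y)$. The witness property gives a standard $w$ with $p\Vdash\exists y\in w\,\Phi(z,y)$. Now generalize over $z$.

$\HIP$: We have $p,\fa z\,\varphi(z)\Vdash\ex y\,\Psi(y)$. The witness property gives a standard $w$ with $p,\fa z\,\varphi(z)\Vdash\exists y\in w\,\Psi(y)$. Now discharge the hypothesis by Lemma \ref{rules}(4).

$\HAC$: We have $p\Vdash\ex y\,\Phi(c,y)$ for fresh $c$. The witness property gives a standard $w$ with $p\Vdash\exists y\in w\,\Phi(c,y)$. Put $F:=\lambda c.w$. Then $T\vdash Fc=w$ and $c$ does not occur in $F$, so $p\Vdash\fa z\,\exists y\in Fz\,\Phi(z,y)$ by Lemma \ref{rules}(7).
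\end{proof}

\subsection{The soundness theorem}

The following is Theorem 5.5 of \cite{BBS}.

\begin{thm}[Soundness of the $\D$-interpretation]\label{main}
Let $\Delta$ be a set of internal sentences and let $\Phi(a)^\D\equiv\ex x\,\fa y\,\varphi(x,y,a)$. From a proof of $\Phi(a)$ in $\HH+\Delta$ one can extract closed terms $t$ of $\Tstar$ such that
\[ \HA+\Delta\vdash\forall y\,\varphi(t,y,a). \]
\end{thm}
\begin{proof}
The empty condition forces the internal axioms because $T$ proves them, and the other axioms by Propositions \ref{basic} and \ref{principles}. By Lemma \ref{rules}(3) it forces their universal closures, so it forces $\Phi(a)$ by Corollary \ref{logic}(a). By (\ref{empty}) there are standard $t$ with $T\vdash\forall y\,\varphi(t,y,a)$. Replace all indeterminates in this derivation by $\OO$.

The argument is effective. A statement $p\Vdash\Phi$ has a finite certificate, namely a witness $t$ and a derivation showing $p\vdash\varphi(t,e)$ for fresh $e$. Each step above builds a certificate for its conclusion from certificates for its premises, without any search. Where we proved a claim for all standard $s$, run that proof once with fresh indeterminates for $s$. Where we used such a claim, substitute for $e$ or apply the construction in Lemma \ref{key}(b).
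\end{proof}

\begin{cor}[Conservation and program extraction]
$\HH+\Delta$ is conservative over $\HA+\Delta$. From a proof of $\fa x\,\ex y\,\varphi(x,y)$ in $\HH+\Delta$ one can extract a closed term $t$ such that $\HA+\Delta\vdash\forall x\,\exists y\in tx\,\varphi(x,y)$.
\end{cor}
\begin{proof}
An internal formula is its own matrix. The formula $\fa x\,\ex y\,\varphi$ is interpreted by $\ex Y\,\fa x\,\exists y\in Y[x]\,\varphi$, so we can take $t:=\lambda x.Y[x]$ for the extracted term $Y$.
\end{proof}

The usual coding of finite sequences turns this into conservativity over $\textsf{E-HA}^\omega$.

\subsection{Discussion}

The proof in \cite{BBS} computes interpretations and realizers for fourteen groups of logical axioms and rules, and then does the same for the nonlogical axioms. Here a counterexample functional is formed only once, in the rule for introducing an implication. Contraction and the syllogism, for which one otherwise has to merge and compose such functionals, require no argument of their own. The interpretations of $\NCR$, $\HIP$ and $\HAC$ are never computed. The three principles differ only in what is removed before the witness property is applied: an internal quantifier, a hypothesis or an external quantifier.

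In comparison with \cite{DO,Xu}, we need no affine calculus, no abstract interface and no bounds attached to the assumptions of a sequent. Those papers, of course, aim at a whole family of interpretations, whereas we treat one. In comparison with \cite{HB}, we need no sheaves and no assumption on the metatheory, and the terms are read off directly. We make no claim that our extracted terms are smaller than the usual ones.

\section{The classical system}

We derive the classical theorem by the route taken in \cite{BBS}, which rests on the factorization of the Shoenfield interpretation due to Streicher and Kohlenbach \cite{SK}. One small change makes the auxiliary predicate for nonstandardness used in \cite{BBS} unnecessary.

\subsection{The interpretation}

Let $\PA$ be $\HA$ with classical logic. The system $\PP$ is $\PA+\Tst+\IA+\I+\HAC_{\mathrm{int}}$, with classical logic for all formulas, where $\HAC_{\mathrm{int}}$ is $\HAC$ for internal formulas. Its logical primitives are $\neg,\lor,\forall$, and the external quantifiers are abbreviations.

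\begin{dfn}[The $\Sh$-interpretation]
An internal atomic formula is interpreted by itself, and $\st(z)^\Sh:\equiv\ex y\,(z=y)$. If $\Phi^\Sh\equiv\fa x\,\ex y\,\varphi_S(x,y)$ and $\Psi^\Sh\equiv\fa u\,\ex v\,\psi_S(u,v)$, then
\begin{align*}
(\neg\Phi)^\Sh&:\equiv\fa Y\,\ex x\,\forall y\in Y[x]\,\neg\varphi_S(x,y),\\
(\Phi\lor\Psi)^\Sh&:\equiv\fa x,u\,\ex y,v\,\big(\varphi_S(x,y)\lor\psi_S(u,v)\big),\\
(\forall z\,\Phi(z))^\Sh&:\equiv\fa x\,\ex Y\,\forall z\,\exists y\in Y\,\varphi_S(x,y,z).
\end{align*}
\end{dfn}

\subsection{Soundness and conservation}

Throughout this subsection $T$ is $\PA+\Delta$. Sections 3 and 4 apply, because the internal instances of excluded middle can be included in $\Delta$.

The G\"odel--Gentzen translation $\Phi^g$ doubly negates atomic formulas, commutes with $\neg$ and $\forall$, and sends $\Phi\lor\Psi$ to $\neg(\neg\Phi^g\land\neg\Psi^g)$. We use two textbook facts \cite[Chapter 2, Section 3]{TvD}. If $\Phi$ follows classically from $\Gamma$, then $\Phi^g$ follows intuitionistically from $\Gamma^g$. Up to intuitionistic equivalence, the translation commutes with $\land$ and $\to$ and turns $\exists$ into $\neg\neg\exists$.

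\begin{lemma}\label{negative}
If $\PP+\Delta\vdash\Phi$, then $\emptyset\Vdash\Phi^g$.
\end{lemma}
\begin{proof}
First, $\emptyset$ forces
\begin{equation}\label{stable}
\neg\neg\ex y\,\varphi(y)\to\ex y\,\varphi(y).
\end{equation}
Indeed, if $p$ forces the premise, it forces $\neg\fa y\,\neg\varphi(y)$. This means that $p\vdash\neg\forall y\in w\,\neg\varphi(y)$ for a standard $w$. As $T$ is classical, $p\vdash\exists y\in w\,\varphi(y)$, and the witness property applies.

Taking $z=y$ for $\varphi$ shows that $\neg\neg\st(z)\to\st(z)$ is forced. So $\st(z)$, like every internal formula, is forced to be equivalent to its translation. Up to forced equivalence, then, the translation commutes with $\fa$ and turns $\ex$ into $\neg\neg\ex$. The internal axioms, $\Tst$ and $\IA$ therefore translate to formulas that we know to be forced. The premises of $\I$ and $\HAC_{\mathrm{int}}$ are equivalent to their translations, the latter by (\ref{stable}), and their conclusions imply their translations. Hence all translated axioms are forced, and Corollary \ref{logic}(a) applies.
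\end{proof}

The following is Theorem 7.7 of \cite{BBS}.

\begin{thm}[Soundness of the $\Sh$-interpretation]
Let $\Delta$ be a set of internal axioms and let $\Phi(a)^\Sh\equiv\fa x\,\ex y\,\varphi_S(x,y,a)$. From a proof of $\Phi(a)$ in $\PP+\Delta$ one can extract closed terms $t$ of $\Tstar$ such that
\[ \PA+\Delta\vdash\forall x\,\exists y\in tx\,\varphi_S(x,y,a). \]
In particular, $\PP+\Delta$ is conservative over $\PA+\Delta$.
\end{thm}
\begin{proof}
We may replace the axioms in $\Delta$ by their universal closures. Following Krivine, define $\overline\Phi$ by $\overline\varphi:\equiv\neg\varphi$ for internal atomic $\varphi$, and
\begin{align*}
\overline{\st(z)}&:\equiv\fa y\,\neg(z=y),&\overline{\neg\Phi}&:\equiv\neg\overline\Phi,\\
\overline{\Phi\lor\Psi}&:\equiv\overline\Phi\land\overline\Psi,&\overline{\forall z\,\Phi}&:\equiv\exists z\,\overline\Phi.
\end{align*}
Two claims follow by induction on $\Phi$.

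First, $\Phi^g\leftrightarrow\neg\overline\Phi$ is provable intuitionistically from $\EQ$, $\Tst$ and the equality axioms. For $\st(z)$ use $\st(z)\leftrightarrow\ex y\,(z=y)$. For $\lor$ and $\forall$ use the laws $\neg(\neg\neg A\land\neg\neg B)\leftrightarrow\neg(A\land B)$ and $\forall z\,\neg A\leftrightarrow\neg\exists z\,A$.

Second, $\overline\Phi^{\,\D}\equiv\ex x\,\fa y\,\theta(x,y)$, with the same tuples as in $\Phi^\Sh$ and with $T\vdash\theta\leftrightarrow\neg\varphi_S$. This is clear for atomic formulas. In the steps for $\neg$, $\lor$ and $\forall$ the new matrices are
\[ \neg\forall y\in Y[x]\,\theta,\qquad\theta_1\land\theta_2,\qquad\exists z\,\forall y\in Y\,\theta, \]
and these are classically equivalent to the negations of the corresponding $\Sh$-matrices.

By Lemma \ref{negative} and the first claim, $\emptyset\Vdash\neg\overline\Phi$. By (\ref{empty}) there are standard $Y$ with $T\vdash\forall x\,\neg\forall y\in Y[x]\,\theta(x,y)$. By the second claim, $T\vdash\forall x\,\exists y\in Y[x]\,\varphi_S(x,y,a)$. Put $t:=\lambda x.Y[x]$ and replace the indeterminates by $\OO$. These steps are effective as before. Conservativity follows because an internal formula is its own $\Sh$-interpretation.
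\end{proof}

\section{Conclusion and further questions}

The soundness of the nonstandard functional interpretation comes down to the deduction theorem, the lemma on fresh constants and the witness property. Higher-type recursion on witnesses enters only through external induction.

It would be interesting to know whether the bounded functional interpretations admit an equally short treatment, with majorants in place of finite sequences. One may also ask whether the saturation principles discussed in \cite{BBS} are easier to analyse as closure properties of forcing than through their interpretations. We have not pursued either question.

\begin{thebibliography}{99}

\bibitem{AvSat} J.~Avigad. Saturated models of universal theories. \emph{Ann. Pure Appl. Logic} 118:219--234, 2002.

\bibitem{AvForcing} J.~Avigad. Forcing in proof theory. \emph{Bull. Symbolic Logic} 10:305--333, 2004.

\bibitem{AH} J.~Avigad and J.~Helzner. Transfer principles in nonstandard intuitionistic arithmetic. \emph{Arch. Math. Logic} 41:581--602, 2002.

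\bibitem{BBS} B.~van den Berg, E.~Briseid and P.~Safarik. A functional interpretation for nonstandard arithmetic. \emph{Ann. Pure Appl. Logic} 163:1962--1994, 2012. arXiv:1109.3103.

\bibitem{CH} T.~Coquand and M.~Hofmann. A new method for establishing conservativity of classical systems over their intuitionistic version. \emph{Math. Structures Comput. Sci.} 9:323--333, 1999.

\bibitem{DN} J.~Diller and W.~Nahm. Eine Variante zur Dialectica-Interpretation der Heyting-Arithmetik endlicher Typen. \emph{Arch. Math. Logik Grundlagenforsch.} 16:49--66, 1974.

\bibitem{DO} B.~Dinis and P.~Oliva. Parametrised functional interpretations. arXiv:2005.05794, 2020.

\bibitem{FO} F.~Ferreira and P.~Oliva. The uniform functional interpretation with informative types. arXiv:2508.12781, 2025.

\bibitem{HB} A.~Hadzihasanovic and B.~van den Berg. Nonstandard functional interpretations and categorical models. \emph{Notre Dame J. Formal Logic} 58:343--380, 2017. arXiv:1402.0784.

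\bibitem{Moerdijk} I.~Moerdijk. A model for intuitionistic non-standard arithmetic. \emph{Ann. Pure Appl. Logic} 73:37--51, 1995.

\bibitem{MP} I.~Moerdijk and E.~Palmgren. Minimal models of Heyting arithmetic. \emph{J. Symbolic Logic} 62:1448--1460, 1997.

\bibitem{Nelson} E.~Nelson. The syntax of nonstandard analysis. \emph{Ann. Pure Appl. Logic} 38:123--134, 1988.

\bibitem{OX} P.~Oliva and C.~Xu. On the Herbrand functional interpretation. arXiv:1912.01333, 2019.

\bibitem{SW} H.~Schwichtenberg and S.~S.~Wainer. \emph{Proofs and Computations}. Cambridge University Press, 2012.

\bibitem{SK} T.~Streicher and U.~Kohlenbach. Shoenfield is G\"odel after Krivine. \emph{Math. Log. Q.} 53:176--179, 2007.

\bibitem{TvD} A.~S.~Troelstra and D.~van Dalen. \emph{Constructivism in Mathematics}, volume I. North-Holland, 1988.

\bibitem{TSP} D.~Trotta, M.~Spadetto and V.~de Paiva. Dialectica principles via G\"odel doctrines. arXiv:2205.07093, 2022.

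\bibitem{Xu} C.~Xu. Information propagation and contraction in functional interpretations. arXiv:2607.19723, 2026.

\end{thebibliography}

\end{document}
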